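# Sharp thresholds for well-posedness and unconditional uniqueness of Gross–Pitaevskii hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross–Pitaevskii hierarchy on $\mathbb R^d$ associated with the nonlinearity $\pm|u|^pu$, $p$ even, in the spaces $\mathcal H^\alpha_\xi$ of Chen and Pavlović. We prove that it is locally well posed if and only if $\alpha\ge \frac d2-\frac1p$ and $\alpha>0$. In this range, uniqueness holds without the Klainerman–Machedon space-time bound if and only if $\alpha>\frac{pd}{2(p+1)}$. At and below the second threshold we construct nonzero smooth, compactly supported solutions with zero initial data. In particular, the space-time hypothesis in the Klainerman–Machedon uniqueness theorem on $\mathbb R^3$ cannot be replaced by Hilbert–Schmidt $H^1$ bounds, however strong.

## 1. Introduction

### 1.1 Setting

Fix integers $d,m\ge1$ and $\mu=\pm1$, and put $p=2m$, $q=p+1$. For a function $F$ of $n$ variables in $\mathbb R^d$, let
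$$\|F\|_\alpha=\Big\|\prod_{j=1}^n\langle\zeta_j\rangle^\alpha\,\widehat F(\zeta)\Big\|_{L^2}.$$
Let $\mathbf H^\alpha$ be the corresponding space, and $H^\infty=\bigcap_\alpha\mathbf H^\alpha$.

A function of $z=(x;x')=(x_1,\dots,x_a;x_1',\dots,x_b')$ is *symmetric* if it is symmetric in $x$ and in $x'$ separately. A variable $z_v$ has sign $\iota_v=1$ if it is unprimed and $\iota_v=-1$ if it is primed. Put $\Delta_\pm=\sum_v\iota_v\Delta_{z_v}$, $U(t)=e^{it\Delta_\pm}$, and
$$(B_vF)(x;x')=F(x,\underbrace{z_v,\dots,z_v}_{m};\,x',\underbrace{z_v,\dots,z_v}_{m}),\qquad B=\sum_v\iota_vB_v .$$
The Gross–Pitaevskii (GP) hierarchy for symmetric kernels $\gamma^{(k)}(t,x_1,\dots,x_k;x_1',\dots,x_k')$ is
$$(i\partial_t+\Delta_\pm)\gamma^{(k)}=\mu B\gamma^{(k+m)},\qquad k\ge1. \tag{1}$$
It is cubic for $p=2$ and quintic for $p=4$.

Following [CP], $\mathcal H^\alpha_\xi$ is the Banach space of sequences $\Gamma=(\gamma^{(k)})$ of symmetric kernels with norm $\sum_k\xi^k\|\gamma^{(k)}\|_\alpha$. As in [ZC], we work in this whole linear space. We impose no positivity, trace normalization or admissibility.

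Let $\alpha\ge0$ and $I=[0,T]$, and let $J_\varepsilon$ be the heat semigroup in all variables. A *solution* on $I$ is a sequence $\Gamma$ belonging to $L^\infty(I;\mathcal H^\alpha_\xi)$ for some $\xi>0$ such that, for each $k$, the limit
$$B\gamma^{(k+m)}:=\lim_{\varepsilon\to0}BJ_\varepsilon\gamma^{(k+m)}$$
exists in $L^1(I;L^2)$ and
$$\gamma^{(k)}(t)=U(t)\gamma_0^{(k)}-i\mu\int_0^tU(t-s)B\gamma^{(k+m)}(s)\,ds .$$
For kernels in $C(I;H^\infty)$, the limit is the pointwise restriction defined above. A *KM solution* is a solution that also obeys the Klainerman–Machedon bound
$$\|B\gamma^{(k+m)}\|_{L^1(I;\mathbf H^\alpha)}\le R^k\quad\text{for some }R\text{ and all }k. \tag{KM}$$

### 1.2 Previous results

Klainerman and Machedon [KM] proved uniqueness for $(d,p,\alpha)=(3,2,1)$ under a bound of the type (KM). Chen and Pavlović [CP] proved local existence and uniqueness of KM solutions for $p\in\{2,4\}$ in the following cases:

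- $\alpha>\frac12$ when $d=1$;
- $\alpha>\frac d2-\frac1{2(p-1)}$ when $d\ge2$;
- $(d,p,\alpha)=(3,2,1)$.

Their data lie in $\mathcal H^\alpha_{\xi_1}$ and their solutions in $\mathcal H^\alpha_{\xi_2}$, with $\xi_2/\xi_1$ small.

X. Chen and Holmer [CH] lowered the requirement to $\alpha>0$ for $(d,p)=(1,2)$, and showed that the underlying space-time estimate fails at $\alpha=0$. Homogeneous cubic estimates at the endpoint $\alpha=\frac{d-1}2$, $d\geq2$, are due to X. Chen [XC] and Beckner [B2].

Unconditional uniqueness in $\mathcal H^\alpha_\xi$, that is, uniqueness without (KM), was proved for $\alpha>d/2$ by Z. Chen and Liu [CL]. Z. Chen [ZC, remark after Theorem 2.2] left open whether (KM) is needed when $\alpha\le d/2$.

There is a separate uniqueness theory under trace-class Sobolev bounds. It begins with [ESY] and, for solutions with a quantum de Finetti representation, reaches lower regularity [CHPS, HTX, ALR, CSZ, CHS]. It does not apply to general elements of $\mathcal H^\alpha_\xi$. The paper [ALR] also gives a non-uniqueness example for a critical hierarchy. That example lies in the de Finetti class, where non-uniqueness must come from the nonlinear Schrödinger equation (NLS) itself.

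### 1.3 New results

Define
$$\alpha_*=\frac d2-\frac1p,\qquad \alpha_{\rm u}=\frac{pd}{2(p+1)},$$
and consider the condition
$$\alpha\ge\alpha_*\quad\text{and}\quad\alpha>0. \tag{H}$$
The second inequality matters only for $(d,p)=(1,2)$.

**Theorem 1 (sharp well-posedness).**

(a) *Assume* (H), *and let $0<\xi_2<\xi_1\le1$. There are $c,C>0$, depending only on $d,p,\alpha$ and $\xi_1/\xi_2$, such that every $\Gamma_0\in\mathcal H^\alpha_{\xi_1}$ has a solution $\Gamma\in C(I;\mathcal H^\alpha_{\xi_2})$ on $I=[0,c\,\xi_1^p]$ with*
$$\sum_k\xi_2^k\Big(\|\gamma^{(k)}\|_{L^\infty(I;\mathbf H^\alpha)}+\xi_1^m\|B\gamma^{(k+m)}\|_{L^2(I;\mathbf H^\alpha)}\Big)\le C\|\Gamma_0\|_{\mathcal H^\alpha_{\xi_1}}.$$
*On any interval $[0,T]$, KM solutions are determined by their initial data.*

(b) *Suppose that $\alpha\in\mathbb R$ violates* (H), *and let $t>0$. There are solutions $\Gamma_n$ with Schwartz kernels such that $\Gamma_n(0)\to0$ in every $\mathcal H^\alpha_\xi$, while $\|\gamma_n^{(1)}(t)\|_\alpha\to\infty$. The only nonzero component of $\Gamma_n(0)$ is $\gamma_n^{(m+1)}(0)$, which is a nonnegative operator of finite rank.*

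**Theorem 2 (sharp unconditional uniqueness).**

(a) *Assume* (H) *and $\alpha>\alpha_{\rm u}$. Then the limit defining $B\gamma^{(k+m)}$ exists for every $\Gamma\in L^\infty(I;\mathcal H^\alpha_\xi)$. Every solution satisfies* (KM) *and is determined by its initial datum.*

(b) *Let $0\le\alpha\le\alpha_{\rm u}$, and let $(\varepsilon_k)$ be any sequence of positive numbers. There is a classical solution of* (1) *with symmetric, Hermitian, traceless kernels $\gamma^{(k)}\in C_c^\infty(\mathbb R\times\mathbb R^{2dk})$ such that*
$$\sup_t\|\gamma^{(k)}(t)\|_\alpha\le\varepsilon_k,\qquad \Gamma(t)=0\ \text{ for }t\le0,\qquad \gamma^{(1)}(t)\ne0\ \text{ for }0<t<1 .$$

Since (1) is linear, part (b) shows that for $\alpha\le\alpha_{\rm u}$ no solution is unique in $C(I;\mathcal H^\alpha_\xi)$. The table compares the cubic and quintic cases with earlier work.

| $(d,p)$ | Well-posed, known | Well-posed, exactly when | Unconditionally, known | Unconditionally, exactly when |
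|---|---|---|---|---|
| $(1,2)$ | $\alpha>0$ | $\alpha>0$ | $\alpha>1/2$ | $\alpha>1/3$ |
| $(2,2)$ | $\alpha>1/2$ | $\alpha\ge1/2$ | $\alpha>1$ | $\alpha>2/3$ |
| $(3,2)$ | $\alpha\ge1$ | $\alpha\ge1$ | $\alpha>3/2$ | $\alpha>1$ |
| $(d\ge4,2)$ | $\alpha>\frac{d-1}2$ | $\alpha\ge\frac{d-1}2$ | $\alpha>d/2$ | $\alpha\ge\frac{d-1}2$ |
| $(1,4)$ | $\alpha>1/2$ | $\alpha\ge1/4$ | $\alpha>1/2$ | $\alpha>2/5$ |
| $(2,4)$ | $\alpha>5/6$ | $\alpha\ge3/4$ | $\alpha>1$ | $\alpha>4/5$ |
| $(d\ge3,4)$ | $\alpha>\frac d2-\frac16$ | $\alpha\ge\frac d2-\frac14$ | $\alpha>d/2$ | $\alpha\ge\frac d2-\frac14$ |

In view of [CH, XC, B2], we do not claim the cubic range in Theorem 1(a) as new. The new results are the range in Theorem 1(a) for $p\ge4$, the norm inflation in Theorem 1(b), and both parts of Theorem 2, which answer the question in [ZC]. Theorem 1(a) also allows every $\xi_2<\xi_1$.

**Remarks.**

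1. Theorem 2(b) includes $(d,p,\alpha)=(3,2,1)$, where the NLS is subcritical and unconditionally well posed. The solutions constructed are not nonnegative, and their trace norms are not controlled. There is therefore no conflict with [ESY, CHPS].

2. Theorem 2.1(ii) of the preprint [CP] asserts that a solution is unique in $L^\infty(I;\mathcal H^\alpha_{\xi_2})$ if and only if it obeys (KM). The uniqueness argument there compares only solutions that both obey (KM). Theorem 2 proves the assertion for $\alpha>\alpha_{\rm u}$. It disproves it, in the linear space $\mathcal H^\alpha_\xi$, in the remaining cases of [CP]: $(d,p,\alpha)=(3,2,1)$, and $d=p=2$ with $\frac12<\alpha\le\frac23$.

3. One version of [ZC] announces the range $\alpha>\max\{\frac12,\frac{d-1}2\}$ for the quintic hierarchy as well. Theorem 1(b) rules out well-posedness below $\frac d2-\frac14$.

Sections 2 and 3 follow the scheme of [KM], with a sharp resonance count and a norm that allows one variable to be rough. Section 5 is independent of them. Its main step is a surjectivity theorem for $B$ on test functions.

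## 2. Estimates for the collision operator

For $0<\sigma\le\alpha$, let $X^\sigma$ be the space with norm $\|w\widehat F\|_{L^2}$, where
$$w(\zeta)=\Big(\max_j\langle\zeta_j\rangle\Big)^{\sigma-\alpha}\prod_j\langle\zeta_j\rangle^\alpha .$$
The variable of highest frequency carries only $\sigma$ derivatives. We have $\mathbf H^\alpha=X^\alpha\subset X^\sigma\subset L^2$.

In Fourier variables, $B_v$ merges $q$ frequencies $\eta_1,\dots,\eta_q$ into their sum $\eta$. Up to a constant, it integrates over
$$\Sigma_\eta=\{\eta_1+\dots+\eta_q=\eta\}$$
with respect to Lebesgue measure in any $p$ of the $\eta_i$. We call the other frequencies spectators. All constants in this section are independent of the number of spectators.

**Lemma 3.** *If $0<\sigma<\alpha-\alpha_{\rm u}$, then $\|B_vF\|_{X^\sigma}\le C\|F\|_\alpha$.*

*Proof.* The output weight is at most $\langle\eta\rangle^\sigma$ times the product of the spectator weights $\langle\zeta_j\rangle^\alpha$. Also $\langle\eta\rangle\lesssim\prod_i\langle\eta_i\rangle$. By Cauchy–Schwarz it suffices to bound
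$$\sup_\eta\int_{\Sigma_\eta}\prod_if(\eta_i),\qquad f=\langle\cdot\rangle^{-2(\alpha-\sigma)}.$$
By Young's inequality this is at most $\|f\|_{L^{q/p}}^q$, which is finite because $2(\alpha-\sigma)q/p>d$. ∎

Diagonal restriction estimates of this kind are studied in [B1]. Lemma 3 shows in particular that $B_v$ is continuous on $H^\infty$.

Next, fix arbitrary signs $\iota_1,\dots,\iota_q$ and put $\omega=\sum_i\iota_i|\eta_i|^2$. For dyadic numbers $N_1\ge\dots\ge N_q\ge1$ and $\tau\in\mathbb R$, set
$$P=N_2\cdots N_q,\qquad M=\big|\{(\eta_i)\in\Sigma_\eta:\ N_i\le\langle\eta_i\rangle<2N_i,\ |\omega-\tau|\le1\}\big| .$$
Note that $M=0$ unless $\langle\eta\rangle\lesssim N_1$.

**Lemma 4.** *If $(d,p)=(1,2)$, then $M\lesssim\log(2P)$. Otherwise there is $\kappa=\kappa(p)>0$ such that*
$$M\lesssim P^{d-2/p}\min\{1,N_q/\langle\eta\rangle\}^{\kappa}. \tag{2}$$
*Both bounds are uniform in $\eta$ and $\tau$.*

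*Proof.* We use $\eta_2,\dots,\eta_q$ as coordinates on $\Sigma_\eta$.

*A general bound.* Majorize $1_{[-1,1]}$ by a multiple of the Fejér kernel, and the frequency cutoffs by Gaussians. This gives
$$M\lesssim\int_{-1}^1|\mathcal I(s)|\,ds,\qquad \mathcal I(s)=\int_{\Sigma_\eta}e^{is\omega}\prod_{i\ge2}e^{-|\eta_i|^2/N_i^2}.$$
Let $r\in\{2,p\}$. As a function of $\eta_2,\dots,\eta_{r+1}$, the phase $\omega$ has quadratic part $A\otimes \mathrm{Id}_d$, where
$$A=\operatorname{diag}(\iota_2,\dots,\iota_{r+1})+\iota_1\mathbf 1\mathbf 1^T .$$
Since $r$ is even, $|\det A|=|\iota_1+\dots+\iota_{r+1}|\ge1$. The Fourier transform of $e^{is\omega}$ in these variables is therefore bounded by $C|s|^{-rd/2}$. The Fourier transform of the Gaussian has $L^1$ norm independent of the $N_i$. By Parseval, the integral in these $r$ variables is $O(|s|^{-rd/2})$.

Integrate the other variables trivially, and put $L=N_2N_3$. Together with the bound $|\mathcal I|\lesssim P^d$, we obtain
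$$M\lesssim P^d\int_{-1}^1\min\Big\{1,\frac1{L|s|},\frac1{P|s|^m}\Big\}^d\,ds. \tag{3}$$
For $(d,p)=(1,2)$ this is $O(\log(2P))$.

To prove (2), let $K=K(p)$ be large. We use throughout that $N_q/N_1\lesssim\min\{1,N_q/\langle\eta\rangle\}$ when $M\neq0$.

*Case 1: $N_1\ge KN_2$.* We may assume $|\eta|\sim N_1$. On the convex region where $|\eta_i|\le2N_i$ for all $i\ge2$, the derivative of $\omega$ in $\eta_2$ along $\eta/|\eta|$ is $-2\iota_1|\eta|+O(N_2)$. Hence $M\lesssim P^d/(N_1N_2)$. Since $P^{2/p}\le N_2^2(N_q/N_2)^{2/p}$ and $2/p\le1$, we get
$$M\lesssim P^{d-2/p}(N_q/N_1)^{2/p}.$$

*Case 2: $N_1<KN_2$ and $m\ge2$.* The integrand in (3) is at most $\min\{1,(LP|s|^{m+1})^{-1/2}\}$. As $(m+1)/2>1$, this gives
$$M\lesssim P^d(LP)^{-1/(m+1)} .$$
Group the factors of $P$ into $m$ consecutive pairs. Each pair has product at most $L$, and the last has product at most $N_3N_q$. Thus $P\le L^mN_q/N_2$, and so
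$$M\lesssim P^{d-1/m}(N_q/N_2)^{1/(m(m+1))}.$$
This proves (2), because $N_2\sim N_1$.

*Case 3: $N_1<KN_2$, $m=1$ and $d\ge2$.* Fix $\eta_3$.

If $\iota_1=\iota_2$, then $\omega=\pm2|y|^2+\text{const}$, where $y=\eta_2-\frac12(\eta-\eta_3)$ and $|y|\lesssim N_2$. In polar coordinates, the admissible $y$ have measure $O(N_2^{d-2})$. Thus
$$M\lesssim N_2^{d-2}N_3^d=P^{d-1}N_3/N_2 .$$

If $\iota_1=-\iota_2$, then $\omega$ is affine in $\eta_2$, with gradient of length $2|\eta-\eta_3|$. Thus
$$M\lesssim N_2^{d-1}\int_{|\eta_3|\le2N_3}\frac{d\eta_3}{|\eta-\eta_3|}\lesssim P^{d-1}\min\{1,N_3/\langle\eta\rangle\}.\qquad∎$$

**Proposition 5.** *Assume* (H) *and $0<\sigma\le\alpha$. Then, for $F\in H^\infty$,*
$$\|B_vU(t)F\|_{L^2([0,1];X^\sigma)}\le C_0\|F\|_{X^\sigma},\qquad C_0=C_0(d,p,\alpha,\sigma).$$

*Proof.* Choose a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]$ and $\operatorname{supp}\widehat\psi\subset[-1,1]$. Write $w_{\rm in}$ and $w_{\rm out}$ for the weights before and after merging. The spectator phases have modulus one and can be dropped. By Plancherel in $t$, the square of the left side is at most a constant times
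$$\int w_{\rm out}^2\Big|\int_{\Sigma_\eta}\widehat\psi(\omega-\tau)\widehat F\Big|^2\,d\tau\,d\eta\,d\zeta,$$
where $\zeta$ denotes the spectators. Apply Cauchy–Schwarz on $\Sigma_\eta$ with the weight $|\widehat\psi(\omega-\tau)|$, and then integrate in $\tau$. It remains to bound
$$S=\int_{\Sigma_\eta}1_{|\omega-\tau|\le1}\,\frac{w_{\rm out}^2}{w_{\rm in}^2}$$
uniformly in $\tau,\eta,\zeta$.

Decompose dyadically, and relabel so that $N_1\ge\dots\ge N_q$. Let $\Lambda$ be the largest $\langle\zeta_j\rangle$ among the spectators. Since $\langle\eta\rangle\lesssim N_1$,
$$\frac{w_{\rm out}}{w_{\rm in}}\sim\frac{\langle\eta\rangle^\alpha}{N_1^\alpha P^\alpha}\Big(\frac{\max\{\Lambda,N_1\}}{\max\{\Lambda,\langle\eta\rangle\}}\Big)^{\alpha-\sigma}\lesssim\Big(\frac{\langle\eta\rangle}{N_1}\Big)^\sigma P^{-\alpha}.$$

If $(d,p)=(1,2)$, Lemma 4 gives
$$S\lesssim\sum_{N_1\gtrsim\langle\eta\rangle}\Big(\frac{\langle\eta\rangle}{N_1}\Big)^{2\sigma}\sum_{N_2,N_3}P^{-2\alpha}\log(2P)\lesssim1 .$$

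Otherwise, decrease $\kappa$ in (2) so that $\kappa\le\sigma$. Since $2\alpha\ge d-2/p$,
$$S\lesssim\sum_{N_1\gtrsim\langle\eta\rangle}\Big(\frac{\langle\eta\rangle}{N_1}\Big)^{2\sigma-\kappa}\sum_{N_q\le\dots\le N_2\le N_1}\Big(\frac{N_q}{N_1}\Big)^\kappa .$$
The inner sum is at most $\sum_{l\ge0}(1+l)^{q}2^{-l\kappa}<\infty$, and the outer sum is geometric. ∎

## 3. Existence and uniqueness

Assume (H), fix $0<\sigma\le\alpha$, and write $X=X^\sigma$. Kernels with $k$ unprimed and $k$ primed variables are said to be *at level $k$*. Put
$$V_v(t)=-i\mu\iota_vU(-t)B_vU(t),\qquad V=\sum_vV_v .$$
On symmetric kernels in $H^\infty$, define $D_0=\mathrm{Id}$ and
$$D_n(t,s)=\int_{s<t_n<\dots<t_1<t}V(t_1)\cdots V(t_n)\,dt_1\cdots dt_n,\qquad W_n(t,s)=1_{t>s}V(t)D_n(t,s).$$

**Lemma 6.** *For each $\lambda>1$ there is $A=A(\lambda,d,p,\alpha,\sigma)\ge1$ with the following property. Let $I=[0,T]$ with $T\le1$, let $s\in I$, and let $F\in H^\infty$ be symmetric at level $k+(n+1)m$. Then*
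$$\|W_n(\cdot,s)F\|_{L^2(I;X)}\le A\lambda^k(A\sqrt T)^n\|F\|_X. \tag{4}$$

*Proof.* We use the regrouping of Duhamel terms from [ESY, KM], in the language of forests. Expand $D_n$ into terms $V_{v_1}(t_1)\cdots V_{v_n}(t_n)$. Its output has $r=2k+p$ variables.

Start with $r$ ordered roots, one for each output variable. At step $l$, give the label $l$ to the leaf carrying the variable $v_l$. Attach to it $q$ ordered children, carrying $v_l$, the $m$ new unprimed variables and the $m$ new primed variables. This is a bijection from sequences $(v_1,\dots,v_n)$ to ordered $q$-ary forests with $r$ roots and $n$ internal vertices, labelled increasingly away from the roots. The sign of each vertex is determined by the unlabelled forest.

Suppose first that $F=\prod_ju(x_j)\prod_j\tilde u(x_j')$. A term is then computed recursively. Put $u$ or $\tilde u$ at each leaf, according to its sign. At an internal vertex with sign $\iota$ and time $t'$, whose children have signs $\iota_j$ and functions $f_j$, put
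$$-i\mu\iota\,e^{-i\iota t'\Delta}\prod_{j=1}^qe^{i\iota_jt'\Delta}f_j .$$
Finally take the tensor product over the roots.

The result depends only on the unlabelled forest $\mathcal F$ and on the times attached to its vertices. Up to null sets, the simplices corresponding to the increasing labellings of $\mathcal F$ partition the set $E_{\mathcal F}\subset[s,t]^n$ on which each internal vertex has a smaller time than its parent. Choosing one labelling for each $\mathcal F$, we obtain
$$D_n(t,s)F=\sum_{\mathcal F}\int_{E_{\mathcal F}}V_{v_1}(t_1)\cdots V_{v_n}(t_n)F\,dt_1\cdots dt_n .$$
By polarization and continuity, this holds for all symmetric $F\in H^\infty$.

Apply $V_{v}(t)$ to one summand, take the norm inside the integral, and enlarge $E_{\mathcal F}$ to $I^n$. Use Minkowski's inequality and Proposition 5 in $t$. Then use Cauchy–Schwarz and Proposition 5 successively in $t_1,\dots,t_n$. This bounds the $L^2(I;X)$ norm by $C_0^{n+1}T^{n/2}\|F\|_X$.

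A forest is determined by the positions of its internal vertices in the breadth-first list of all $r+qn$ vertices. For any $\theta>0$, the number of pairs $(v,\mathcal F)$ is therefore at most
$$2k\binom{2k+p+qn}{n}\le2k\,\theta^{-n}(1+\theta)^{2k+p+qn}.$$
Choosing $\theta$ with $(1+\theta)^2<\lambda$ gives (4). ∎

For symmetric $g$ with values in $H^\infty$, put
$$\mathcal Kg(t)=V(t)\int_0^tg(s)\,ds .$$
The definitions and Fubini's theorem give
$$\mathcal K\,[W_n(\cdot,s)F]=W_{n+1}(\cdot,s)F,\qquad \mathcal K^{n+1}g=\int_IW_n(\cdot,s)g(s)\,ds. \tag{5}$$
By (4) and Minkowski's inequality, for $g$ at level $k+(n+1)m$ and $T\le1$,
$$\|\mathcal K^{n+1}g\|_{L^2(I;X)}\le A\lambda^k(A\sqrt T)^n\|g\|_{L^1(I;X)}. \tag{6}$$
By density, $W_n(\cdot,s)$ extends to symmetric $F\in X$, and $\mathcal K$ extends to symmetric $g\in L^1(I;X)$. Formulas (4)–(6) persist.

**Proposition 7.** *Suppose that a solution on $[0,T]$ has zero initial datum and satisfies $\|B\gamma^{(k+m)}\|_{L^1([0,T];X^\sigma)}\le R^k$ for all $k$. Then it vanishes.*

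*Proof.* Put $g_k=-i\mu U(-t)B\gamma^{(k+m)}$, so that $\gamma^{(k)}(t)=U(t)\int_0^tg_k$. We work on $[0,T_0]$ with $T_0\le\min\{1,T\}$. Since $J_\varepsilon$ commutes with $U$,
$$-i\mu U(-t)BJ_\varepsilon\gamma^{(k+m)}=\mathcal KJ_\varepsilon g_{k+m}.$$
Letting $\varepsilon\to0$ gives $g_k=\mathcal Kg_{k+m}$. Iterate this identity and use (6) with $\lambda=2$:
$$\|g_k\|_{L^2([0,T_0];X)}\le A2^k(A\sqrt{T_0})^nR^{k+(n+1)m}.$$
If $A\sqrt{T_0}R^m<1$, the right side tends to $0$ as $n\to\infty$. So $\Gamma=0$ on $[0,T_0]$. The same step length works from every later starting time, and finitely many steps cover $[0,T]$. ∎

**Proof of Theorem 1(a).** Take $\sigma=\alpha$, $\lambda=\xi_1/\xi_2$ and $T=\xi_1^p/(4A^2)$. Define
$$g_k=\sum_{n\ge0}W_n(\cdot,0)\gamma_0^{(k+(n+1)m)},\qquad \gamma^{(k)}(t)=U(t)\Big(\gamma_0^{(k)}+\int_0^tg_k\Big).$$
By (4),
$$\sum_k\xi_2^k\|g_k\|_{L^2(I;\mathbf H^\alpha)}\le A\xi_1^{-m}\sum_{n\ge0}(A\sqrt T\xi_1^{-m})^n\,\|\Gamma_0\|_{\mathcal H^\alpha_{\xi_1}}=2A\xi_1^{-m}\|\Gamma_0\|_{\mathcal H^\alpha_{\xi_1}} .$$
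It follows that $\sum_k\xi_2^k\sup_t\|\gamma^{(k)}(t)\|_\alpha\le2\|\Gamma_0\|_{\mathcal H^\alpha_{\xi_1}}$, and that $\Gamma\in C(I;\mathcal H^\alpha_{\xi_2})$.

By (5), we have the following convergence in $L^2(I;\mathbf H^\alpha)$ as $\varepsilon\to0$:
$$\begin{aligned}-i\mu U(-t)BJ_\varepsilon\gamma^{(k+m)}&=W_0(\cdot,0)J_\varepsilon\gamma_0^{(k+m)}+\mathcal KJ_\varepsilon g_{k+m}\\&\longrightarrow W_0(\cdot,0)\gamma_0^{(k+m)}+\mathcal Kg_{k+m}=g_k .\end{aligned}$$
Thus $\Gamma$ is a KM solution and obeys the stated estimate. Uniqueness follows from Proposition 7, applied to the difference of two KM solutions. ∎

**Proof of Theorem 2(a).** Choose $0<\sigma<\alpha-\alpha_{\rm u}$. If $\Gamma\in L^\infty(I;\mathcal H^\alpha_\xi)$, then Lemma 3 and dominated convergence show that $BJ_\varepsilon\gamma^{(k+m)}$ converges in $L^1(I;X^\sigma)$. The limit satisfies
$$\|B\gamma^{(k+m)}\|_{L^1(I;X^\sigma)}\le2kCT\,\xi^{-k-m}\|\Gamma\|_{L^\infty(I;\mathcal H^\alpha_\xi)} .$$
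So Proposition 7 applies to the difference of any two solutions with the same datum, and proves uniqueness.

Now let $\Gamma$ be any solution; we may assume $\xi\le1$. Its components are continuous in $L^2$. By lower semicontinuity of the norm, $\Gamma(t)$ is bounded in $\mathcal H^\alpha_\xi$ for every $t\in I$. By uniqueness, $\Gamma$ agrees with the solution from Theorem 1(a), started at any $t\in I$, for a time independent of $t$. Finitely many such intervals cover $I$, which gives (KM). ∎

## 4. Norm inflation: proof of Theorem 1(b)

Let $\gamma$ be a symmetric Schwartz kernel at level $m+1$. A solution of (1) is given by
$$\gamma^{(m+1)}(t)=U(t)\gamma,\qquad \gamma^{(1)}(t)=-i\mu U(t)\mathcal A_t\gamma,\qquad \mathcal A_t=\int_0^tU(-s)BU(s)\,ds,$$
with all other components zero. If the theorem fails at time $t$, then by homogeneity
$$\|\mathcal A_t\gamma\|_\alpha\le C\|\gamma\|_\alpha \tag{7}$$
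for all such $\gamma$ that are nonnegative and of finite rank. We derive a contradiction.

*Step 1: removing positivity.* Let $\gamma$ be any symmetric Schwartz kernel of finite rank, and let $S=\prod_{j\le m+1}\langle\nabla_{x_j}\rangle^\alpha$. Split the operator $S\gamma S$ into the positive and negative parts of its real and imaginary parts. These four operators have finite rank and symmetric Schwartz kernels, and their Hilbert–Schmidt norms are at most $\|\gamma\|_\alpha$. Hence (7) holds for $\gamma$, with constant $4C$. By density it holds for all symmetric Schwartz kernels.

*Step 2: isolating one term.* Let $F(x_1,\dots,x_{m+1};x_1',\dots,x_m')$ be a symmetric Schwartz function, and put
$$\mathcal DF=\int_0^te^{-is\Delta}\big[(U(s)F)(x,\dots,x;x,\dots,x)\big]\,ds .$$
Take a Schwartz function $\phi$ on $\mathbb R^d$ with $\|\phi\|_\alpha=1$, and set
$$\gamma_y=\sum_{j=1}^{m+1}\phi(x_j'-y)\,F\big(x;(x_l')_{l\ne j}\big).$$
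Then $\|\gamma_y\|_\alpha\le(m+1)\|F\|_\alpha$.

One term of $\mathcal A_t\gamma_y$ is $(\mathcal DF)(x_1)\phi(x_1'-y)$. Every other term of $BU(s)\gamma_y$ is a Schwartz function of $(x_1,x_1')$, independent of $y$, multiplied by $(e^{-is\Delta}\phi)(x_1-y)$ or $(e^{-is\Delta}\phi)(x_1'-y)$. These terms tend to $0$ in the Schwartz topology as $|y|\to\infty$, uniformly for $s\in[0,t]$. Therefore
$$\|\mathcal DF\|_\alpha\le C'\|F\|_\alpha. \tag{8}$$
Symmetrizing $F$ leaves $\mathcal DF$ unchanged and does not increase $\|F\|_\alpha$. So (8) holds for all Schwartz $F$.

*Step 3: the resonant set.* Put
$$\Phi=\sum_{i\le m+1}|\eta_i|^2-\sum_{i>m+1}|\eta_i|^2-|\eta|^2 .$$
Then $\widehat{\mathcal DF}(\eta)=c\int_{\Sigma_\eta}\big(\int_0^te^{-is\Phi}ds\big)\widehat F$. The time integral has modulus at least $t/2$ where $|\Phi|\le1/t$. By duality, (8) implies that
$$E(\eta)=\langle\eta\rangle^{2\alpha}\int_{\Sigma_\eta}1_{|\Phi|\le1/t}\prod_{i=1}^q\langle\eta_i\rangle^{-2\alpha}$$
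is essentially bounded.

Fix a unit vector $e$, and consider the point
$$\eta=\eta_1=e,\qquad \eta_2=\dots=\eta_{m+1}=2e,\qquad \eta_{m+2}=\dots=\eta_q=-2e .$$
At this point $\Phi=0$. In the coordinates $\eta_2,\dots,\eta_q$ on $\Sigma_\eta$, we also have $\nabla_{\eta_2}\Phi=2e\ne0$. By the implicit function theorem there is $c_1>0$ such that, for $|\eta-e|<c_1$ and $0<h<c_1$,
$$\big|\{(\eta_i)\in\Sigma_\eta:\ \tfrac12\le|\eta_i|\le3,\ |\Phi|\le h\}\big|\ge c_1h .$$
Rescale by a large factor $N$, taking $h=1/(tN^2)$. For $|\eta-Ne|<c_1N$ we get
$$E(\eta)\gtrsim_tN^{pd-2-2p\alpha}=N^{2p(\alpha_*-\alpha)} .$$
This is unbounded if $\alpha<\alpha_*$.

The only remaining case is $(d,p,\alpha)=(1,2,0)$. There $\Phi=-2(\eta-\eta_1)(\eta-\eta_2)$. The set $\{|\Phi|\le1/t\}$ has infinite area, so $E\equiv\infty$. In both cases (7) is impossible. ∎

## 5. Non-uniqueness: proof of Theorem 2(b)

We read (1) as an equation for $\gamma^{(k+m)}$ in terms of $\gamma^{(k)}$, in the spirit of Tychonoff's example for the heat equation. The idea that small high-frequency terms can drive a solution away from zero also appears in Christ's construction of generalized solutions of the NLS [Chr].

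We need two facts: the equation $BF=G$ can be solved exactly in test functions, and $F$ can be made small without changing $BF$.

### 5.1 Solving $BF=G$

The operator $B$ is not onto at level $k$, because $BF$ vanishes when $x=x'$. This obstruction disappears when the numbers of primed and unprimed variables differ.

In the next two lemmas, $z=(x;x')$ has $a$ unprimed and $b$ primed variables, where $a,b\ge0$. We put $n=a+b$ and assume that the *charge* $Q=a-b$ is nonzero. Functions may also depend on a parameter $\vartheta$ in an open subset $\Theta$ of a Euclidean space. The operator $B$ does not act on $\vartheta$.

**Lemma 8.** *For every symmetric $G\in C^\infty(\mathbb R^{dn}\times\Theta)$ there is a symmetric $F\in C^\infty(\mathbb R^{d(n+p)}\times\Theta)$ with $BF=G$. Moreover, $F(\cdot,\vartheta)=0$ whenever $G(\cdot,\vartheta)=0$.*

*Proof.* The construction is linear in $G$ and does not involve $\vartheta$, which we suppress. Associate with $z$ the measures
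$$\rho_z=\sum_j\delta_{x_j},\qquad \nu_z=\sum_j\delta_{x_j}-\sum_j\delta_{x_j'} .$$
Let $\mathcal P_r$ be the span of the functionals
$$(\rho,\nu)\mapsto\int g\;d(\rho^{\otimes i}\otimes\nu^{\otimes j}),\qquad 0\le i\le r,\quad j\ge0,\quad g\in C^\infty(\mathbb R^{d(i+j)}),$$
defined on pairs of finitely supported signed measures. Put $\mathcal P_{-1}=0$.

We first show that $G(z)=\Psi(\rho_z,\nu_z)$ for some $\Psi\in\mathcal P_n$. By symmetry,
$$a!\,b!\,G(z)=\sum G(x_{i_1},\dots,x_{i_a};x'_{j_1},\dots,x'_{j_b})\prod_{r<s}(1-\delta_{i_ri_s})\prod_{r<s}(1-\delta_{j_rj_s}),$$
where the sum runs over all indices. Expanding the products gives unrestricted sums of restrictions of $G$ to diagonals. These are integrals of smooth functions against tensor products of $\rho_z$ and $\rho_z-\nu_z$, as required.

Next define
$$(\mathcal N\Psi)(\rho,\nu)=\int\big[\Psi(\rho+m\delta_y,\nu)-\Psi(\rho,\nu)\big]\,d\nu(y).$$
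Expanding $(\rho+m\delta_y)^{\otimes i}$ shows that $\mathcal N\mathcal P_r\subset\mathcal P_{r-1}$. Hence
$$\widetilde\Psi=\sum_{j=0}^n(-1)^jQ^{-j-1}\mathcal N^j\Psi\qquad\text{satisfies}\qquad(Q+\mathcal N)\widetilde\Psi=\Psi .$$

For configurations $\tilde z$ with $a+m$ unprimed and $b+m$ primed variables, put $F(\tilde z)=\widetilde\Psi(\rho_{\tilde z},\nu_{\tilde z})$. This function is smooth and symmetric. Appending $m$ primed and $m$ unprimed copies of $y$ to $z$ adds $m\delta_y$ to $\rho_z$ and leaves $\nu_z$ unchanged. Since $\nu_z$ has total mass $Q$,
$$BF(z)=\int\widetilde\Psi(\rho_z+m\delta_y,\nu_z)\,d\nu_z(y)=\big((Q+\mathcal N)\widetilde\Psi\big)(\rho_z,\nu_z)=G(z).\qquad∎$$

To obtain compact support we need some terminology. Let $\Omega_1,\Omega_2\subset\mathbb R^d$ be disjoint open sets. A configuration has *type* $(a_1,b_1|a_2,b_2)$ if all its points lie in $\Omega_1\cup\Omega_2$, with exactly $a_i$ unprimed and $b_i$ primed points in $\Omega_i$. These configurations form a symmetric open set. A *function of this type* is a symmetric smooth function with compact support in this set (times $\Theta$, if there is a parameter).

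Such a function is the same thing as a test function on $\Omega_1^{a_1+b_1}\times\Omega_2^{a_2+b_2}$ that is symmetric in each of the four groups of variables. On these functions
$$B=B_{(1)}+B_{(2)},$$
where $B_{(i)}$ collects the terms $\iota_vB_v$ with $z_v\in\Omega_i$. The operator $B_{(i)}$ is $B$ acting on the variables in $\Omega_i$, with the others as parameters. It lowers $(a_i,b_i)$ by $(m,m)$. It vanishes unless $a_i,b_i\ge m$ and $a_i+b_i>p$.

**Lemma 9.** *Let $\Omega\subset\mathbb R^d$ be open and $Q\ne0$. For every symmetric $G\in C_c^\infty(\Omega^n\times\Theta)$ there is a symmetric $F\in C_c^\infty(\Omega^{n+p}\times\Theta)$ with $BF=G$.*

*Proof.* We use induction on $n$, for all $a\neq b$, $\Omega$ and $\Theta$ at once.

*Step 1: the full diagonal.* Let $F_0$ be given by Lemma 8. Define the centre of charge
$$c(z)=Q^{-1}\Big(\sum_jx_j-\sum_jx_j'\Big).$$
It is unchanged when $m$ primed and $m$ unprimed copies of a point are appended. Also $c(y,\dots,y)=y$.

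Let $Y\subset\Omega$ be the compact set of those $y$ for which $(y,\dots,y,\vartheta)\in\operatorname{supp}G$ for some $\vartheta$. Choose $\chi_0,\chi_1\in C_c^\infty(\Omega)$ with $\chi_0=1$ near $Y$ and $\chi_1=1$ near $\operatorname{supp}\chi_0$. Put
$$F_1(\tilde z)=\chi_0(c(\tilde z))\,F_0(\tilde z)\prod_v\chi_1(\tilde z_v).$$
This is a symmetric element of $C_c^\infty(\Omega^{n+p}\times\Theta)$.

Consider $z$ near a point $(y,\dots,y)$. If $y\in\operatorname{supp}\chi_0$, then $BF_1=\chi_0(c)G$ there. This equals $G$, because either $y\in Y$ or $G$ vanishes nearby. If $y\notin\operatorname{supp}\chi_0$, then both $BF_1$ and $G$ vanish there.

Thus $G-BF_1$ vanishes near the full diagonal. For $n=1$ this completes the proof. For $n>1$, we may now assume that $G$ vanishes near the full diagonal.

*Step 2: localization.* A configuration $z\in\Omega^n$ off the full diagonal occupies at least two positions. Since $Q\ne0$, one of these positions, say $y$, has $\nu_z(\{y\})\ne0$. Let $\Omega_1\subset\Omega$ be a small ball about $y$ whose closure contains no other position of $z$, and let $\Omega_2=\Omega\setminus\overline{\Omega_1}$. Then $z$ has a type $(a_1,b_1|a_2,b_2)$ with
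$$a_1\ne b_1,\qquad a_2+b_2\ge1,\qquad a_1+b_1+a_2+b_2=n. \tag{9}$$
Cover the projection of $\operatorname{supp}G$ to $\Omega^n$ by finitely many of the corresponding symmetric open sets. Take a subordinate partition of unity and average it over permutations. This reduces the problem to the case where $G$ has a type satisfying (9).

*Step 3: two regions.* We use a second induction, on $a_2+b_2$. Since $a_1+b_1<n$ and $a_1\ne b_1$, the first induction hypothesis applies in $\Omega_1$, with the variables in $\Omega_2$ as additional parameters. After symmetrizing in those variables, we obtain $F$ of type $(a_1+m,b_1+m|a_2,b_2)$ with $B_{(1)}F=G$.

The error $G-BF=-B_{(2)}F$ is either zero, or has type
$$(a_1+m,\,b_1+m\,|\,a_2-m,\,b_2-m)\quad\text{with}\quad a_2+b_2-p\ge1 .$$
This type again satisfies (9), with fewer points in $\Omega_2$. The process therefore ends after finitely many steps. ∎

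### 5.2 The collision set is negligible

Let $Z\subset(\mathbb R^d)^n$, $n\ge q$, be the set where some $q$ of the variables coincide. Note that $BF=0$ whenever $F$ vanishes on $Z$.

**Lemma 10.** *If $0\le\alpha\le\alpha_{\rm u}$, then $C_c^\infty(\mathbb R^{dn}\setminus Z)$ is dense in $\mathbf H^\alpha$.*

*Proof.* By duality, we must show that every $u\in\mathbf H^{-\alpha}$ supported in $Z$ is zero. By Peetre's inequality, multiplication by a test function is bounded on $\mathbf H^{\pm\alpha}$.

Suppose first that $u$ has compact support in the subspace $Z_1=\{z_1=\dots=z_q\}$. Then $u$ has finite order, so it is annihilated by every sufficiently long product of linear forms vanishing on $Z_1$. Hence the smooth function $\widehat u$ is a polynomial on each coset of $Z_1^\perp\cong\mathbb R^{pd}$.

Only $q$ of the frequencies vary along such a coset. For $\zeta=\zeta^0+y$ with $y\in Z_1^\perp$, we therefore have
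$$\prod_j\langle\zeta_j\rangle^{-2\alpha}\ge c_{\zeta^0}\langle y\rangle^{-2q\alpha}\ge c_{\zeta^0}\langle y\rangle^{-pd},\qquad c_{\zeta^0}>0 .$$
No nonzero polynomial lies in $L^2(\mathbb R^{pd},\langle y\rangle^{-pd}dy)$. By Fubini's theorem, $\widehat u$ vanishes on almost every coset. So $u=0$.

In general, $Z=Z_1\cup\dots\cup Z_l$ is a finite union of such subspaces. If $\chi$ is a test function supported off $Z_1\cup\dots\cup Z_{l-1}$, then $\chi u$ has compact support in $Z_l$, and so $\chi u=0$. Thus $u$ is supported in $Z_1\cup\dots\cup Z_{l-1}$. Repeating the argument gives $u=0$. ∎

### 5.3 The construction

Fix disjoint open balls $\Omega_1,\Omega_2$. Let $\mathcal O_k$ be the set of configurations of type $(k,k-1|0,1)$, and let $\mathcal E_k$ be the space of functions of this type. Its elements are symmetric test functions at level $k$, and $\Delta_\pm\mathcal E_k\subset\mathcal E_k$.

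**Claim.** *For every $G\in\mathcal E_k$ and $\varepsilon>0$ there is $F\in\mathcal E_{k+m}$ with $BF=G$ and $\|F\|_\alpha<\varepsilon$.*

*Proof of the claim.* On $\mathcal E_{k+m}$ we have $B_{(2)}=0$, and the variables in $\Omega_1$ have charge $1$. Lemma 9, with $\Omega=\Omega_1$ and $\Theta=\Omega_2$, gives $F_0\in\mathcal E_{k+m}$ with $BF_0=G$.

By Lemma 10 there are test functions $\varphi_j$, supported off $Z$, with $\varphi_j\to F_0$ in $\mathbf H^\alpha$. Choose $\chi\in C_c^\infty(\mathcal O_{k+m})$ equal to $1$ on $\operatorname{supp}F_0$, and let $\tilde\varphi_j$ be the symmetrization of $\chi\varphi_j$. Then $\tilde\varphi_j\in\mathcal E_{k+m}$, $B\tilde\varphi_j=0$, and $\tilde\varphi_j\to F_0$ in $\mathbf H^\alpha$. Take $F=F_0-\tilde\varphi_j$ with $j$ large. This proves the claim.

Now choose $h\in C_c^\infty(\mathbb R)$ that is positive on $(0,1)$ and zero elsewhere. Put $\beta^{(k)}=0$ unless $k\equiv1\pmod m$. Let $\beta^{(1)}=h(t)G$, where $G\in\mathcal E_1$ is nonzero and so small that $\sup_t\|\beta^{(1)}(t)\|_\alpha\le\varepsilon_1/2$.

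Suppose that $\beta^{(k)}$ has been constructed as a finite sum of derivatives of $h$ times elements of $\mathcal E_k$. Then
$$\mu(i\partial_t+\Delta_\pm)\beta^{(k)}=\sum_jh^{(j)}(t)G_j$$
is again a finite sum, with $G_j\in\mathcal E_k$. By the claim, we can choose $F_j\in\mathcal E_{k+m}$ with $BF_j=G_j$, so small that
$$\beta^{(k+m)}:=\sum_jh^{(j)}(t)F_j\qquad\text{satisfies}\qquad\sup_t\|\beta^{(k+m)}(t)\|_\alpha\le\varepsilon_{k+m}/2 .$$
Since $\mu^2=1$, the sequence $(\beta^{(k)})$ solves (1) pointwise.

Equation (1) is preserved under taking adjoints, $\beta^*(x;x')=\overline{\beta(x';x)}$. Hence
$$\gamma^{(k)}=\beta^{(k)}+\beta^{(k)*}$$
is a symmetric Hermitian solution. Its kernels are smooth and compactly supported, obey the required bounds, and vanish for $t\le0$. They vanish when $x=x'$, so they are traceless. Finally, $\gamma^{(1)}=h(t)G$ on $\Omega_1\times\Omega_2$, so $\gamma^{(1)}(t)\ne0$ for $0<t<1$. ∎

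## References

- **[ALR]** Z. Ammari, Q. Liard, C. Rouffort, *On well-posedness for general hierarchy equations of Gross–Pitaevskii and Hartree type*, Arch. Ration. Mech. Anal. 238 (2020), 845–900.
- **[B1]** W. Beckner, *Multilinear embedding estimates for the fractional Laplacian*, Math. Res. Lett. 19 (2012), 175–189.
- **[B2]** W. Beckner, *Multilinear embedding – convolution estimates on smooth submanifolds*, Proc. Amer. Math. Soc. 142 (2014), 1217–1228.
- **[CH]** X. Chen, J. Holmer, *Focusing quantum many-body dynamics: the rigorous derivation of the 1D focusing cubic nonlinear Schrödinger equation*, arXiv:1308.3895.
- **[CHPS]** T. Chen, C. Hainzl, N. Pavlović, R. Seiringer, *Unconditional uniqueness for the cubic Gross–Pitaevskii hierarchy via quantum de Finetti*, arXiv:1307.3168.
- **[Chr]** M. Christ, *Nonuniqueness of weak solutions of the nonlinear Schrödinger equation*, arXiv:math/0503366.
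- **[CHS]** X. Chen, J. Holmer, S. Shen, *Uniqueness of global weak solutions for the defocusing energy-critical NLS*, arXiv:2611.14175.
- **[CL]** Z. Chen, C. Liu, *On the Cauchy problem for Gross–Pitaevskii hierarchies*, arXiv:1010.3827.
- **[CP]** T. Chen, N. Pavlović, *On the Cauchy problem for focusing and defocusing Gross–Pitaevskii hierarchies*, arXiv:0812.3463.
- **[CSZ]** X. Chen, S. Shen, Z. Zhang, *The unconditional uniqueness for the energy-supercritical NLS*, arXiv:2104.06592.
- **[ESY]** L. Erdős, B. Schlein, H.-T. Yau, *Derivation of the cubic non-linear Schrödinger equation from quantum dynamics of many-body systems*, Invent. Math. 167 (2007), 515–614.
- **[HTX]** Y. Hong, K. Taliaferro, Z. Xie, *Unconditional uniqueness of the cubic Gross–Pitaevskii hierarchy with low regularity*, arXiv:1402.5347.
- **[KM]** S. Klainerman, M. Machedon, *On the uniqueness of solutions to the Gross–Pitaevskii hierarchy*, Comm. Math. Phys. 279 (2008), 169–185.
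- **[XC]** X. Chen, *Collapsing estimates and the rigorous derivation of the 2d cubic nonlinear Schrödinger equation with anisotropic switchable quadratic traps*, J. Math. Pures Appl. 98 (2012), 450–478.
- **[ZC]** Z. Chen, *Local well-posedness for Gross–Pitaevskii hierarchies*, arXiv:1011.4641.
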